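\documentclass{amsart}
\usepackage{amssymb}
\def\leq{\leqslant}
\def\geq{\geqslant}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\Hp}{\mathcal H_p}
\newcommand{\Sp}{\mathsf S}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Shearing coordinates for the Weil--Petersson class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a tiling of the hyperbolic plane by ideal triangles. A homeomorphism of the circle at infinity is determined, up to a M\"obius map, by the way it changes the shears along the edges. We show that it belongs to the Weil--Petersson class exactly when the total change of shear across a short segment is a square integrable function of the end points of the segment. For the Farey triangulation, this means that the averages of the shears over finite fans are square summable. The shears give a real analytic diffeomorphism from the Weil--Petersson Teichm\"uller space onto a Hilbert space, in which the symplectic form is constant. The characterization extends to the $p$--integrable Teichm\"uller spaces for all $p>1$.
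\end{abstract}

\maketitle

All ideal triangles in the hyperbolic plane $\HH$ are congruent. A tiling of $\HH$ by such triangles is therefore described by one real number for each edge, the \emph{shear}, which measures how far the two adjacent tiles have slid against each other. Let $\lambda$ be such an ideal triangulation, and let $h$ be an orientation-preserving homeomorphism of the circle $\partial\HH$. Moving the vertices by $h$ gives a new triangulation $h(\lambda)$. Write $\sigma_h(e)$ for the resulting increase of the shear along the edge $e$. The function $\sigma_h$ determines $h$ up to a M\"obius map.

For the Farey triangulation, these are the coordinates of Penner \cite{Pen}. They come with a natural problem, which is to read the regularity of $h$ from $\sigma_h$. \v Sari\'c \cite{Sar} characterized in this way the homeomorphisms, the quasisymmetric maps and the symmetric maps.

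This paper deals with the \emph{Weil--Petersson class} $\T_2$. It consists of the homeomorphisms that have a quasiconformal extension to $\HH$ whose Beltrami coefficient is square integrable for the hyperbolic area. It is the part of the universal Teichm\"uller space where the Weil--Petersson metric is defined \cite{Cui,TT}, and it has been characterized in terms of Sobolev spaces \cite{She}, of the Loewner energy \cite{Wan} and of minimal surfaces \cite{Bis}, among many others. \v Sari\'c, Wang and Wolfram \cite{SWW} took up the problem of describing it by its Farey shears. They showed that $\T_2$ lies strictly between the class defined by square summable \emph{diamond shears} and the class defined by square summable shears. An exact description was left open and, to our knowledge, has remained so.

We solve this problem, for every ideal triangulation. We also allow any exponent $p>1$ in the integrability of the Beltrami coefficient, which defines a class $\T_p$. For a function $\sigma$ on the edges of $\lambda$, let $\sigma(x,y)$ be the sum of $\sigma$ over the edges that cross the geodesic segment $[x,y]$. Let $\Hp(\lambda)$ be the Banach space of real functions $\sigma$ for which
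\begin{equation}\label{eqn:Norm}
\|\sigma\|_\lambda=\Bigl(\iint_{d(x,y)\leq1}|\sigma(x,y)|^p\,dx\,dy\Bigr)^{1/p}
\end{equation}
is finite, where $dx$ and $dy$ denote hyperbolic area.

\begin{theorem}\label{thm:Main}
Let $\lambda$ be an ideal triangulation of $\HH$, and let $1<p<\infty$. A real function $\sigma$ on the edges of $\lambda$ is equal to $\sigma_h$ for some $h\in\T_p$ if and only if $\|\sigma\|_\lambda<\infty$.

Moreover, the map $h\mapsto\sigma_h$ is a real analytic diffeomorphism from $\T_p$ onto $\Hp(\lambda)$.
\end{theorem}

No bound on the shears of $\lambda$ is required, and it is not assumed that $\sigma$ comes from a homeomorphism. In particular the Weil--Petersson class is a vector space in these coordinates.

For the Farey triangulation the condition becomes combinatorial. A \emph{fan} $F$ is a vertex together with a finite non-empty set of consecutive edges ending at this vertex. Let $|F|$ be the number of these edges, and let $\sigma(F)$ be the sum of $\sigma$ over them.

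\begin{corollary}\label{cor:Farey}
A real function $\sigma$ on the edges of the Farey triangulation is the shear function of a Weil--Petersson homeomorphism if and only if
\begin{equation*}
\sum_F\Bigl(\frac{\sigma(F)}{|F|}\Bigr)^2<\infty .
\end{equation*}
More generally, if $h$ and $h'$ are quasisymmetric, then $h'\circ h^{-1}$ is in $\T_p$ if and only if $\sum_F|\sigma_{h'}(F)-\sigma_h(F)|^p\,|F|^{-2}<\infty$.
\end{corollary}

Takhtajan and Teo \cite{TT} made the universal Teichm\"uller space into a Hilbert manifold whose uncountably many components are the cosets of $\T_2$. By the corollary, the Farey shears turn all of these components into parallel copies of one Hilbert space.

We also prove, in Theorem~\ref{thm:Sympl}, that the Weil--Petersson symplectic form is constant in the chart of Theorem~\ref{thm:Main}. This extends formulas of \cite{Pen,SWW} to the whole of $\T_2$, and is an infinite dimensional counterpart of the theorem of S\"ozen and Bonahon \cite{SB} for closed surfaces. A different linear model for $\T_2$, by the function $\log h'$, is due to Shen and Tang \cite{She,ST}.

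The proof rests on the idea that Bonahon and S\"ozen \cite{BS} used to differentiate the Liouville current, building on \cite{Bon}. They group the elementary shears by triangles rather than by edges. The sides of a triangle $T$ then nearly cancel. As seen from a base point $z$, what remains is the total shear from $z$ to $T$, with a weight that decays exponentially with the distance from $z$ to the center of $T$. We apply this at all base points simultaneously. When $T$ passes near $z$, its weight is comparable to the area of the part of $T$ that is near $z$. The sum over triangles thus becomes an integral, and this is where the norm \eqref{eqn:Norm} comes from. The other tools are versions of the inequalities of Hardy and Trudinger, and a chaining argument of the kind that gives the quasisymmetric invariance of Besov spaces in \cite{BP}. We do not treat laminations with non-isolated leaves.

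\section{The Weil--Petersson class}

We use the upper half-plane model. Homeomorphisms of $\partial\HH=\RR\cup\{\infty\}$ preserve orientation and, unless otherwise stated, are normalized by composition with a M\"obius map so as to fix $0$, $1$, $\infty$. The exponent $p\in\left]1,\infty\right[$ is fixed, and $L^p$ norms refer to hyperbolic area.

We write $u\prec v$ if $|u|\leq Cv$, where $C$ depends only on $p$ and on the parameters that are indicated. These constants never depend on the triangulation. The notation $u\asymp v$ stands for $u\prec v\prec u$.

If $\|\mu\|_\infty<1$, let $w^\mu$ denote the normalized quasiconformal homeomorphism of $\HH$ with Beltrami coefficient $\mu$, as well as its boundary values. By definition, $\T_p$ is the set of the maps $w^\mu$ of $\partial\HH$ with $\mu\in L^p$. Let $\mathcal B_p$ be the Banach space of those $\nu\in L^p$ of the form $\nu(\zeta)=(\operatorname{Im}\zeta)^2\,\overline{\varphi(\zeta)}$ with $\varphi$ holomorphic. For such a $\nu$, the mean value inequality gives
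\begin{equation}\label{eqn:MeanValue}
\sup_{B(z,1)}|\nu|^p\prec\int_{B(z,2)}|\nu|^p .
\end{equation}
We will use the following facts. See \cite{Cui,TT} for $p=2$, \cite{Yan} for $p\geq2$, and \cite{WM} in general.

\begin{theorem}\label{thm:Known}
The set $\T_p$ is a group and a connected complex Banach manifold, whose right translations are biholomorphic. The map $\mu\mapsto w^\mu\in\T_p$ is holomorphic on the set of $\mu\in L^p\cap L^\infty$ with $\|\mu\|_\infty<1$, for the norm $\|\mu\|_p+\|\mu\|_\infty$. Its restriction to a neighborhood of $0$ in $\mathcal B_p$ is a chart around the identity.
\end{theorem}

We also need two standard properties of a $K$--quasiconformal homeomorphism of $\HH$. It sends unit balls to sets of bounded diameter, and its boundary map has an extension that is bi-Lipschitz for the hyperbolic metric \cite{DE}. In both cases the constants depend only on $K$.

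For $z\in\HH$ and a complex $2\times2$ matrix $M$, let $|M|_z$ be the operator norm of $G^{-1}MG$, where $G\in\mathrm{SL}_2(\RR)$ sends $i$ to $z$. This norm is submultiplicative, and $|M|_{z'}\leq \mathrm e^{d(z,z')}|M|_z$. We identify real traceless matrices with M\"obius vector fields on $\partial\HH$. For an oriented geodesic $e$, let $N_e$ be the field that generates the unit speed translation along $e$. If $e$ goes from $0$ to $\infty$, then $N_e=\mathrm{diag}(\frac12,-\frac12)$ corresponds to $\zeta\,\partial_\zeta$.

\section{The shearing coordinates}

An \emph{ideal triangulation} $\lambda$ is a locally finite family of disjoint geodesics, its \emph{edges}, whose complementary regions are ideal triangles. Its dual graph is a tree, and its vertices are dense in $\partial\HH$. We write $T_x$ for the triangle that contains $x$, ignoring the null set of points that lie on edges. The center $O_T$ of a triangle $T$ is the center of its inscribed disk, whose radius $\frac12\log3$ is greater than $\frac12$.

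Suppose that the two triangles adjacent to $e$ form a quadrilateral with vertices $a$, $b$, $c$, $d$ in counterclockwise order, and that $e$ joins $b$ to $d$. The shear along $e$ is
\begin{equation}\label{eqn:Shear}
\log\frac{(c-b)(d-a)}{(b-a)(d-c)} .
\end{equation}
We identify the edges of $h(\lambda)$ with those of $\lambda$. Then $\sigma_{g\circ h}-\sigma_h$ is the shear function of $g$ with respect to $h(\lambda)$.

Now let $\sigma$ be any complex function on the edges. For two triangles $T$ and $T'$, let $e_1,\dots,e_n$ be the edges met on the way from $T$ to $T'$, oriented to the left as seen from $T$. Set $\sigma(T,T')=\sum_j\sigma(e_j)$ and
\begin{equation*}
A_{TT'}=\exp\bigl(\sigma(e_1)N_{e_1}\bigr)\cdots\exp\bigl(\sigma(e_n)N_{e_n}\bigr)\in\mathrm{SL}_2(\CC).
\end{equation*}
Choose a base triangle $T_*$, and write $A_T=A_{T_*T}$ and $A_x=A_{T_x}$. Then $A_T^{-1}A_{T'}=A_{TT'}$. The M\"obius maps $A_T$ and $A_{T'}$ agree at any common vertex of $T$ and $T'$, so that together they define a map $f_\sigma$ on the set of vertices.

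When $\sigma$ is real, the triangles $A_T(T)$ are disjoint, and are glued to each other with shears increased by $\sigma$. The map $f_\sigma$ is then injective and respects the cyclic order. A homeomorphism $h$ satisfies $\sigma_h=\sigma$ exactly when it extends $f_\sigma$, up to a M\"obius map. In particular $\sigma_h$ determines $h$.

We use the norm \eqref{eqn:Norm} for complex $\sigma$ as well. Each evaluation $\sigma\mapsto\sigma(e)$ is continuous for this norm, and Fatou's lemma shows that $\Hp(\lambda)$ and its complexification are complete.

\section{Formal computations}

Here is a reason to expect Theorem~\ref{thm:Main}. Suppose that we shear only along vertical geodesics, issued from points $\xi_n\in\RR$. The infinitesimal motion of the boundary is $X(\xi)=\sum_n\sigma(e_n)\max\{\xi-\xi_n,0\}$. The difference $X'(\xi')-X'(\xi)$ is the total shear between $\xi$ and $\xi'$. The square of the Weil--Petersson norm of $X$ is a multiple of
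\begin{equation*}
\iint\frac{|X'(\xi')-X'(\xi)|^2}{|\xi'-\xi|^2}\,d\xi\,d\xi' .
\end{equation*}
By scaling, $|\xi'-\xi|^{-2}d\xi\,d\xi'$ is proportional to the measure of the pairs $(x,y)$ that lie above $(\xi,\xi')$ and satisfy $d(x,y)\leq1$. We recover \eqref{eqn:Norm}. This computation is only a guide, and will not be used.

In general the edges are not asymptotic to a single point, and the shears do not commute. Following \cite{Bon,BS}, we regroup them. Let $T_0,\dots,T_n$ be the successive triangles met by a segment $[x,y]$, with $n\geq1$. Let $e_j$ be the edge between $T_{j-1}$ and $T_j$, oriented as above, and set $N_j=N_{e_j}$ and $a_j=\sigma(T_0,T_j)$. Since $\sigma(e_j)=a_j-a_{j-1}$,
\begin{equation}\label{eqn:Regroup}
A_x^{-1}A_y=\Bigl(\,\prod_{j=1}^{n-1}\exp(a_jN_j)\exp(-a_jN_{j+1})\Bigr)\exp\bigl(\sigma(x,y)N_n\bigr).
\end{equation}
There is no bound on $n$, even for a short segment. What controls the product is the cancellation inside each factor.

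\begin{lemma}\label{lem:Triangle}
Suppose that $x$, $y\in B(z,1)$ and $0<j<n$. Let $v_j$ be the common end point of $e_j$ and $e_{j+1}$, and let $w_j$ be the area of $T_j\cap B(z,3)$. Then $N_j-N_{j+1}$ is nilpotent and vanishes at $v_j$, and
\begin{equation*}
|N_j-N_{j+1}|_z\prec w_j,\qquad
\bigl|\exp(aN_j)\exp(-aN_{j+1})-I\bigr|_z\prec|a|\,\mathrm e^{|a|}\,w_j
\end{equation*}
for every $a\in\CC$.
\end{lemma}

\begin{proof}
Arrange that $T_j$ has vertices $0$, $1$, $\infty$, with $v_j=\infty$. Then $N_j-N_{j+1}$ is the field $\partial_\zeta$, with matrix $E=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. The product $\exp(aN_j)\exp(-aN_{j+1})$ is $I+(\mathrm e^a-1)E$ if the segment runs from left to right, and $I+(1-\mathrm e^{-a})E$ otherwise.

The segment passes through a point $\zeta=\frac12+i\eta$ of $T_j\cap B(z,1)$, so that $\eta\geq\frac12$ and $|E|_z\prec|E|_\zeta=1/\eta$. The rectangle $\left]0,1\right[\times\left]\eta,2\eta\right[$ is contained in $T_j\cap B(\zeta,2)$ and has area $1/(2\eta)$. Hence $1/\eta\leq 2w_j$.
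\end{proof}

\section{The main estimate}

In this section $\sigma$ is complex and $\|\sigma\|_\lambda<\infty$. Its oscillation near $z$ is measured by
\begin{equation*}
\omega_r(z)=\Bigl(\iint_{B(z,r)\times B(z,r)}|\sigma(x,y)|^p\,dx\,dy\Bigr)^{1/p}.
\end{equation*}
Note that $\omega_r(z')\leq\omega_{r+d(z,z')}(z)$.

\begin{lemma}\label{lem:Omega}
We have $\|\omega_r\|_p+\|\omega_r\|_\infty\prec\|\sigma\|_\lambda$, with a constant depending on $r$. In addition, $\omega_r(z)$ tends to $0$ as $z$ leaves compact subsets of $\HH$.
\end{lemma}

\begin{proof}
It suffices to bound the integral of $|\sigma(x,y)|^p$ over $\{d(x,y)\leq2r\}$ by a multiple of $\|\sigma\|_\lambda^p$. Cut $[x,y]$ into $n=\lceil2r\rceil$ equal pieces, and note that $\sigma(x,y)$ is the sum of their contributions. If a segment is given by its initial unit vector $u$ and its length $l$, then $dx\,dy=\sinh l\,dl\,du$, where $du$ is invariant under the geodesic flow. Since $\sinh l\prec\sinh(l/n)$ for $l\leq 2r$, the integral for each piece is $\prec\|\sigma\|_\lambda^p$.
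\end{proof}

The triangles near $z$ can be very thin. To estimate $\sigma$ on one of them, we will travel inside it towards its center.

A \emph{spike} of a triangle is the region $\{\operatorname{Im}\zeta>1\}$ in a model where this triangle has vertices $0$, $1$, $\infty$. Each triangle has three disjoint spikes. On the part $\{\operatorname{Im}\zeta>\mathrm e\}$ of each spike, define $\Theta(\xi+i\eta)=\xi+i\eta/\mathrm e$. The partially defined map $\Theta$ is injective and multiplies areas by $\mathrm e$. The orbit $x,\Theta x,\Theta^2x,\dots$ is a finite sequence of points of $T_x$, placed at unit intervals along a geodesic, and it ends within distance $2$ of $O_{T_x}$. For a function $f\geq0$ on $\HH$, set
\begin{equation*}
\Sp f(x)=\sum_{k\geq0}f(\Theta^kx),
\end{equation*}
where undefined terms are omitted. A change of variables gives $\|f\circ\Theta^k\|_p\leq\mathrm e^{-k/p}\|f\|_p$, and therefore the Hardy inequality
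\begin{equation}\label{eqn:Hardy}
\|\Sp f\|_p\prec\|f\|_p .
\end{equation}

\begin{proposition}\label{prop:Chain}
For every $r\geq1$ there is an $r'$, depending only on $r$, such that
\begin{equation*}
\sigma(x,y)\prec\Sp\omega_{r'}(x)+\Sp\omega_{r'}(y)
\end{equation*}
whenever $d(x,y)\leq r$. The constant depends on $r$.
\end{proposition}

\begin{proof}
We first establish a substitute for the triangle inequality. Choose $\rho$ so that an ideal triangle whose three sides meet a ball $B(z,r+1)$ has its center in $B(z,\rho)$, and set $r'=\rho+r+3$. Let $\beta_z(u)$ be the sum of $|\sigma(R,T_u)|$ over the triangles $R$ with center in $B(z,\rho)$. These triangles contain disjoint disks of radius $\frac12$ around their centers, so that
\begin{equation}\label{eqn:Beta}
\int_{B(z,r+1)}\beta_z(u)\,du\prec\omega_{r'}(z).
\end{equation}
We claim that, for any $x$, $y$, $u\in B(z,r+1)$,
\begin{equation}\label{eqn:Quasi}
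|\sigma(x,y)|\leq|\sigma(x,u)|+|\sigma(u,y)|+2\beta_z(u).
\end{equation}
Let $R$ be the median of $T_x$, $T_y$, $T_u$ in the dual tree. If $R$ is one of these three triangles, then $\sigma(x,y)=\pm\sigma(x,u)\pm\sigma(u,y)$. Otherwise the three points lie beyond the three different sides of $R$. These sides then all meet $B(z,r+1)$, and \eqref{eqn:Quasi} follows from the identity $\sigma(x,y)=\sigma(x,u)+\sigma(u,y)-2\sigma(R,T_u)$.

Let $m(x)$ be the average of $|\sigma(x,y)|$ over $y\in B(x,1)$. Suppose that $\Theta x$ is defined. It lies in the same triangle as $x$. Apply \eqref{eqn:Quasi} with $z=x$, and average over $y\in B(x,1)$ and $u\in B(\Theta x,1)$. By \eqref{eqn:Beta}, this gives
\begin{equation*}
m(x)\leq m(\Theta x)+C\omega_{r'}(x).
\end{equation*}
If $\Theta x$ is not defined, then $T_x\cap B(x,3)$ contains a disk of radius $\frac12$, and $m(x)\prec\omega_3(x)$. Summing along the orbit, we obtain $m\prec\Sp\omega_{r'}$.

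Finally let $d(x,y)\leq r$. For $u\in B(x,1)$ and $u'\in B(y,1)$, two applications of \eqref{eqn:Quasi} give
\begin{equation*}
|\sigma(x,y)|\leq|\sigma(x,u)|+|\sigma(u,u')|+|\sigma(u',y)|+2\beta_x(u)+2\beta_x(u').
\end{equation*}
Averaging over $u$ and $u'$ bounds $|\sigma(x,y)|$ by $m(x)+m(y)+C\omega_{r'}(x)$.
\end{proof}

We draw two consequences. The first will absorb the exponentials of Lemma~\ref{lem:Triangle}.

\begin{proposition}\label{prop:Exp}
If $\|\sigma\|_\lambda\leq R$ and $c>0$, then for every $z$
\begin{equation*}
\iint_{B(z,3)\times B(z,3)}\mathrm e^{c|\sigma(x,y)|}\,dx\,dy\prec1,
\end{equation*}
with a constant depending on $c$ and $R$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:Chain} with $r=6$, it is enough to bound the exponential moments of $\Sp\omega_{r'}$ on $B=B(z,3)$.

The set $\Theta^kB$ lies in the annulus $C_k=\{u:|d(z,u)-k|\leq3\}$. Let $b_k$ be the $L^p$ norm of $\omega_{r'+1}$ on the $1$--neighborhood of $C_k$. Then $\sum_kb_k^p\prec R^p$ by Lemma~\ref{lem:Omega}. The supremum and the $L^p$ norm of $\omega_{r'}$ on $C_k$ are both $\prec b_k$. The same therefore holds for its $L^q$ norm, uniformly in $q\geq p$. Changing variables and using H\"older's inequality,
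\begin{equation*}
\|\Sp\omega_{r'}\|_{L^q(B)}\prec\sum_k\mathrm e^{-k/q}\,b_k\prec q^{1-1/p}R .
\end{equation*}
Now expand the exponential in a power series. Since $q!\geq(q/\mathrm e)^q$, the integral of the term of degree $q\geq p$ is at most $(CcR\,q^{-1/p})^q$, which is summable. The terms of lower degree are controlled by the $L^p$ norm.
\end{proof}

The second consequence allows us to move the base point in Teichm\"uller space.

\begin{proposition}\label{prop:Invariance}
If $h$ has a $K$--quasiconformal extension, then $\|\sigma\|_{h(\lambda)}\asymp\|\sigma\|_\lambda$ for every function $\sigma$, with constants depending on $K$.
\end{proposition}

\begin{proof}
By symmetry we may assume that $\|\sigma\|_\lambda<\infty$ and prove only the upper bound. Let $\Phi$ be a bi-Lipschitz extension of $h$, and let $\Theta'$ and $\Sp'$ be the objects associated to $h(\lambda)$. In this proof, bounded means bounded in terms of $K$.

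By the stability of quasi-geodesics, $\Phi(T)$ is at bounded Hausdorff distance from the corresponding triangle $T'$ of $h(\lambda)$, and $\Phi(O_T)$ is at bounded distance from $O_{T'}$. Given $x'\in T'$, choose $x\in T$ at bounded distance from $\Phi^{-1}(x')$. The image under $\Phi$ of the $\Theta$--orbit of $x$ is a quasi-geodesic whose ends are close to those of the $\Theta'$--orbit of $x'$. Each of its points is consequently at bounded distance from a point of this second orbit, and each point of the second orbit is used a bounded number of times. Thus, given $r'$, there is an $r''$ such that
\begin{equation*}
\Sp\omega_{r'}(x)\prec\Sp'f(x'),\qquad\text{where }f=\omega_{r''}\circ\Phi^{-1}.
\end{equation*}
If $d(x',y')\leq1$, the corresponding points $x$ and $y$ are at bounded distance. Proposition~\ref{prop:Chain} then shows that the sum of $\sigma$ over the edges of $h(\lambda)$ crossing $[x',y']$ is $\prec\Sp'f(x')+\Sp'f(y')$. By \eqref{eqn:Hardy} and Lemma~\ref{lem:Omega}, $\|\sigma\|_{h(\lambda)}\prec\|f\|_p\prec\|\sigma\|_\lambda$.
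\end{proof}

\section{Smoothing the shear map}

We still allow $\sigma$ to be complex. We assume that $\|\sigma\|_\lambda\leq R$, and the constants of this section may depend on $R$. The next lemma says that the piecewise constant function $y\mapsto A_y$ is, on average, almost constant near a point where $\omega_3$ is small.

\begin{lemma}\label{lem:Typical}
For every $z\in\HH$, there is a point $x\in B(z,1)$ such that
\begin{equation*}
\int_{B(z,1)}\bigl|A_x^{-1}A_y-I\bigr|_z\,dy\prec\omega_3(z).
\end{equation*}
If in addition $\sigma$ is real and $z$ lies on an edge $e$, the distance from $A_x(z)$ to the geodesic $f_\sigma(e)$ is $\prec1$.
\end{lemma}

\begin{proof}
Set
\begin{equation*}
\Xi(x)=\int_{B(z,3)}|\sigma(x,u)|\,\mathrm e^{|\sigma(x,u)|}\,du .
\end{equation*}
By H\"older's inequality and Proposition~\ref{prop:Exp}, the integral of $\Xi$ over $B(z,1)$ is $\prec\omega_3(z)$. We can therefore choose $x\in B(z,1)$ with $\Xi(x)\prec\omega_3(z)\prec1$.

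For $y\in B(z,1)$ outside $T_x$, write \eqref{eqn:Regroup} as $A_x^{-1}A_y=G\exp(\sigma(x,y)N_n)$. Since $a_j=\sigma(x,u)$ for $u\in T_j$, we have $\sum_j|a_j|\mathrm e^{|a_j|}w_j\leq\Xi(x)$. Lemma~\ref{lem:Triangle} then gives
\begin{equation*}
|G-I|_z\leq\mathrm e^{C\Xi(x)}-1\prec\omega_3(z).
\end{equation*}
The edge $e_n$ meets $B(z,1)$, so that
\begin{equation*}
\bigl|A_x^{-1}A_y-I\bigr|_z\prec\bigl(\omega_3(z)+|\sigma(x,y)|\bigr)\,\mathrm e^{|\sigma(x,y)|}.
\end{equation*}
The first statement follows by integration, using $\mathrm e^t\leq1+t\mathrm e^t$.

For the second statement, take $y$ near $z$, in the triangle adjacent to $e$ on the side opposite to $x$. Then $e_n=e$, and $f_\sigma(e)=A_y(e)=A_xG(e)$. This geodesic contains $A_xG(z)$, and $d(z,G(z))\prec1$ since $|G|_z\prec1$.
\end{proof}

Fix a smooth kernel $\chi(z,y)\geq0$ which depends only on $d(z,y)$, vanishes for $d(z,y)\geq1$, and has integral $1$ in $y$. Average the matrices $A_y$, and let the result act as a M\"obius map:
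\begin{equation*}
A(z)=\int\chi(z,y)\,A_y\,dy,\qquad W(z)=A(z)\cdot z .
\end{equation*}

\begin{proposition}\label{prop:Smooth}
There is an $\varepsilon_0>0$, depending only on $p$ and $R$, with the following properties. On the open set $U=\{\omega_3<\varepsilon_0\}$, the map $W$ is an orientation-preserving local diffeomorphism to the Riemann sphere, and its Beltrami coefficient $\mu_\sigma$ satisfies $|\mu_\sigma|\leq\frac12$ and $\mu_\sigma\prec\omega_3$. If $\sigma$ is real, then:
\begin{enumerate}
\item[(i)] $W$ restricts to a bi-Lipschitz embedding $D\to\HH$ on every convex subset $D\subset U$;
\item[(ii)] for every edge $e$, the set $W(e\cap U)$ stays within bounded distance of $f_\sigma(e)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $z\in U$, let $x$ be given by Lemma~\ref{lem:Typical}, and use the disk model centered at $z$. The map $A_x^{-1}\circ W$ sends $u$ to $M(u)\cdot u$, where
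\begin{equation*}
M(u)=I+\int\chi(u,y)\bigl(A_x^{-1}A_y-I\bigr)\,dy .
\end{equation*}
At $u=z$, the matrix $M-I$ and its derivatives of orders $1$ and $2$ are $\prec\omega_3(z)$. If $\varepsilon_0$ is small, $M(z)$ is invertible, and the $2$--jets of $A_x^{-1}\circ W$ and of the identity at $z$ differ by a quantity $\prec\omega_3(z)$. This proves the statements about $\mu_\sigma$.

If $\sigma$ is real, then $M(z)$ is real and $A_x$ is an isometry of $\HH$. Property (ii) follows from Lemma~\ref{lem:Typical}. For $\varepsilon_0$ small, the estimate on the $2$--jet also shows that $W$ sends a unit speed geodesic in $U$ to a curve of $\HH$ with speed between $\frac12$ and $2$, and with geodesic curvature at most $\frac12$. In the hyperbolic plane, the length of an arc with this curvature bound is at most a constant times the distance between its end points. This proves (i).
\end{proof}

\begin{proposition}\label{prop:Exist}
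Every $\sigma\in\Hp(\lambda)$ is equal to $\sigma_h$ for some $h\in\T_p$.
\end{proposition}

\begin{proof}
The complement of $U$ is compact, by Lemma~\ref{lem:Omega}. Every point of $\partial\HH$ is therefore interior to the arc at infinity of some half-plane $D\subset U$. By Proposition~\ref{prop:Smooth}(i), $W|_D$ extends continuously to this arc, and maps it injectively into $\partial\HH$. We obtain a continuous extension of $W$ to the circle, whose boundary map $h\colon\partial\HH\to\partial\HH$ is locally injective.

Let $v$ be a vertex of a triangle, and let $e$, $e'$ be the two sides that end at $v$. By Proposition~\ref{prop:Smooth}(ii), $h(v)$ is an end point of both $f_\sigma(e)$ and $f_\sigma(e')$. Hence $h(v)=f_\sigma(v)$. The covering map $h$ thus respects the cyclic order on a dense set. It is consequently a homeomorphism, and $\sigma_h=\sigma$.

Let $\mu$ be equal to $\mu_\sigma$ on $U$ and to $0$ elsewhere. It is in $L^p$, so that $w^\mu\in\T_p$. The map $W\circ(w^\mu)^{-1}$ is holomorphic near the circle, takes values in $\HH$, and has boundary values $g=h\circ(w^\mu)^{-1}$. By Schwarz reflection, $g$ is a real analytic diffeomorphism of the circle. It therefore has a quasiconformal extension which is conformal outside a compact subset of $\HH$. After normalization, $g$ and $h=g\circ w^\mu$ belong to the group $\T_p$.
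\end{proof}

\begin{proposition}\label{prop:Section}
There is an $\varepsilon>0$ such that $\sigma\mapsto\mu_\sigma$ is a holomorphic map from the ball of radius $\varepsilon$ in $\Hp(\lambda)\otimes\CC$ to $L^p\cap L^\infty$. When $\sigma$ is real and lies in this ball, $w^{\mu_\sigma}$ has shear function $\sigma$.
\end{proposition}

\begin{proof}
Take $R=1$, and $\varepsilon$ so small that $U=\HH$ on the whole ball. By Proposition~\ref{prop:Smooth} and Lemma~\ref{lem:Omega}, the map $\sigma\mapsto\mu_\sigma$ is bounded in $L^p\cap L^\infty$. If $V(z)=A(z)\binom z1$, then
\begin{equation*}
\mu_\sigma=\frac{\det(V,\overline\partial V)}{\det(V,\partial V)} .
\end{equation*}
At each $z$, the numerator and the denominator are entire functions of finitely many of the $\sigma(e)$, and the denominator does not vanish. By the Cauchy formula, a bounded map to $L^p\cap L^\infty$ that is pointwise holomorphic is holomorphic.

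For $\sigma$ real, $W$ is an open bi-Lipschitz embedding of $\HH$ into itself, hence a quasiconformal homeomorphism. It agrees with $w^{\mu_\sigma}$ up to a M\"obius map, and we saw that its boundary values extend $f_\sigma$.
\end{proof}

\section{Variation of the shears}

We now go in the opposite direction, beginning with the first variation. Let $\nu\in L^p\cap L^\infty$. Let $X$ be a continuous vector field on the Riemann sphere which is symmetric with respect to $\partial\HH$ and satisfies $\overline\partial X=\nu$ in $\HH$, the derivative on the whole sphere being the symmetric extension of $\nu$. Let $\dot\sigma(e)$ be the derivative of the shear along $e$ when the vertices of $\lambda$ move with velocity $X$.

\begin{proposition}\label{prop:Linear}
$\|\dot\sigma\|_\lambda\prec\|\nu\|_p$.
\end{proposition}

\begin{proof}
Set $\kappa=(p-1)/2$ and
\begin{equation*}
g(z)=\Bigl(\int|\nu(u)|^p\,\mathrm e^{-(1+\kappa)d(z,u)}\,du\Bigr)^{1/p}.
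\end{equation*}
Since $\kappa>0$, the kernel is integrable and $\|g\|_p\prec\|\nu\|_p$. Also $g(z')\asymp g(z)$ when $d(z,z')\leq2$.

We first find, for each $z$, a M\"obius field $K_z$ such that
\begin{equation}\label{eqn:Fit}
|X-K_z|\prec g(z)\quad\text{on }\partial\HH,
\end{equation}
for the angle metric seen from $z$. In the disk model centered at $z$, let $X_0$ be the Cauchy transform of the restriction of $\nu$ to the disk, and let $X_0^*$ be the mirror image of this vector field. Then $K_z=X-X_0-X_0^*$ is holomorphic on the sphere and tangent to the circle. For $|\zeta|=1$,
\begin{equation*}
|X(\zeta)-K_z(\zeta)|\leq\frac2\pi\int_{|u|<1}|\nu(u)|\,\frac{dm(u)}{|u-\zeta|},
\end{equation*}
where $dm$ is euclidean area. The measure $dm(u)/|u-\zeta|$ is $\prec\mathrm e^{-d(z,u)}du$. The integral of $\mathrm e^{d(z,u)/2}\asymp(1-|u|)^{-1/2}$ for this measure is finite, and independent of $\zeta$. H\"older's inequality now gives \eqref{eqn:Fit}.

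Let $K_T$ be the M\"obius field that agrees with $X$ at the vertices of the triangle $T$. It follows from \eqref{eqn:Fit} that
\begin{equation}\label{eqn:Steps}
|K_z-K_{z'}|_z\prec g(z)\ \text{ if }d(z,z')\leq2,\qquad |K_T-K_{O_T}|_{O_T}\prec g(O_T).
\end{equation}

Take $x$, $y$ with $d(x,y)<1$ and $T_x\neq T_y$, and use the notation of Lemma~\ref{lem:Triangle} with $z=x$. We have $K_{T_j}-K_{T_{j-1}}=\dot\sigma(e_j)N_j$. Consider the invariant form $\langle K,K'\rangle=2\operatorname{tr}(KK')$. It satisfies $\langle N_j,N_j\rangle=1$, and $\langle K,K'\rangle\prec|K|_u|K'|_u$ for every $u\in\HH$. Summation by parts gives the infinitesimal form of \eqref{eqn:Regroup}:
\begin{multline*}
\dot\sigma(x,y)=\langle K_{T_n}-K_x,N_n\rangle-\langle K_{T_0}-K_x,N_1\rangle\\
+\sum_{j=1}^{n-1}\langle K_{T_j}-K_x,\,N_j-N_{j+1}\rangle .
\end{multline*}

Since $N_j-N_{j+1}$ is nilpotent and vanishes at $v_j$, it is orthogonal to every field that vanishes at $v_j$. The term of index $j$ therefore depends only on the value of $K_{T_j}-K_x$ at $v_j$, which is that of $X-K_x$. By \eqref{eqn:Fit} and Lemma~\ref{lem:Triangle}, this term is $\prec g(x)w_j$. As $\sum_jw_j\prec1$, the whole sum is $\prec g(x)$.

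To estimate $\langle K_{T_0}-K_x,N_1\rangle$, write $K_{T_0}-K_x$ as a telescoping sum through the fields $K_x$, $K_{\Theta x}$, \dots, $K_{O_{T_0}}$, $K_{T_0}$. Both ends of the orbit of $x$ are at bounded distance from $e_1$, and by convexity so is the whole orbit. Thus $|N_1|_{\Theta^kx}\prec1$, and \eqref{eqn:Steps} shows that this term is $\prec\Sp g(x)$. In the same way, going first from $K_x$ to $K_y$, we find $\langle K_{T_n}-K_x,N_n\rangle\prec\Sp g(y)$.

Therefore $\dot\sigma(x,y)\prec\Sp g(x)+\Sp g(y)$, and we conclude by \eqref{eqn:Hardy}.
\end{proof}

\begin{proposition}\label{prop:Lipschitz}
If $\nu\in\mathcal B_p$ is sufficiently small, then $\|\sigma_{w^\nu}\|_\lambda\prec\|\nu\|_p$.
\end{proposition}

\begin{proof}
By \eqref{eqn:MeanValue} we may assume that $\|\nu\|_\infty\leq\frac12$, so that the maps $w^{t\nu}$ with $0\leq t\leq1$ are $3$--quasiconformal. By the Ahlfors--Bers variation formula \cite[Chapter~V]{Ahl}, $\frac d{dt}w^{t\nu}=X_t\circ w^{t\nu}$, where $X_t$ is a vector field as above whose derivative $\nu_t=\overline\partial X_t$ satisfies
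\begin{equation*}
|\nu_t|\circ w^{t\nu}=\frac{|\nu|}{1-t^2|\nu|^2}.
\end{equation*}
Cover $\HH$ by unit balls $B_k$ whose centers are at least $1$ apart. The sets $w^{t\nu}(B_k)$ have bounded area, so that \eqref{eqn:MeanValue} gives
\begin{equation*}
\|\nu_t\|_p^p\prec\sum_k\sup_{B_k}|\nu|^p\prec\|\nu\|_p^p .
\end{equation*}
Let $\dot\sigma_t=\frac d{dt}\sigma_{w^{t\nu}}$. By Proposition~\ref{prop:Invariance}, and by Proposition~\ref{prop:Linear} applied to the triangulation $w^{t\nu}(\lambda)$,
\begin{equation*}
\|\dot\sigma_t\|_\lambda\prec\|\dot\sigma_t\|_{w^{t\nu}(\lambda)}\prec\|\nu\|_p .
\end{equation*}
It remains to integrate in $t$, using Minkowski's inequality.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Let $h\in\T_p$. The maps $w^\nu\circ h$, with $\nu$ small in $\mathcal B_p$, form a neighborhood of $h$. Applying Proposition~\ref{prop:Lipschitz} to $h(\lambda)$, and then Proposition~\ref{prop:Invariance}, we obtain
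\begin{equation}\label{eqn:Local}
\|\sigma_{w^\nu\circ h}-\sigma_h\|_\lambda\leq C_h\|\nu\|_p .
\end{equation}
The set of those $h$ for which $\|\sigma_h\|_\lambda<\infty$ is therefore open, and so is its complement. It contains the identity and $\T_p$ is connected, so that it is all of $\T_p$. Together with Proposition~\ref{prop:Exist}, this shows that $h\mapsto\sigma_h$ is a bijection from $\T_p$ to $\Hp(\lambda)$. Let $\Psi$ be its inverse.

Fix $h\in\T_p$. By Proposition~\ref{prop:Section} applied to $h(\lambda)$, and by Proposition~\ref{prop:Invariance}, we have $\Psi(\sigma_h+\sigma)=w^{\mu_\sigma}\circ h$ for $\sigma$ small in $\Hp(\lambda)$. Theorem~\ref{thm:Known} then shows that $\Psi$ is real analytic.

In the chart centered at $h$, write $\Psi(\sigma_h+\sigma)=w^{\nu(\sigma)}\circ h$, where $\nu(\sigma)=L\sigma+O(\|\sigma\|_\lambda^2)$ and $L$ is the tangent map. By \eqref{eqn:Local}, $\|\sigma\|_\lambda\leq C_h\|\nu(\sigma)\|_p$. Hence $L$ is injective and has closed range. Given $\nu\in\mathcal B_p$, set $\tau_t=\sigma_{w^{t\nu}\circ h}-\sigma_h$ for small $t>0$. Then $\|\tau_t\|_\lambda=O(t)$ by \eqref{eqn:Local}, and $\nu(\tau_t)=t\nu$. It follows that $\nu=\lim_{t\to0}L(\tau_t/t)$, so that $L$ is onto. By the inverse function theorem, $\Psi^{-1}$ is real analytic.
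\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Farey}]
Let $\lambda$ be the Farey triangulation, whose shears all vanish. In view of Theorem~\ref{thm:Main}, applied to $\lambda$ and to $h(\lambda)$, and of Proposition~\ref{prop:Invariance}, it suffices to show that
\begin{equation}\label{eqn:Fans}
\|\sigma\|_\lambda^p\asymp\sum_F\frac{|\sigma(F)|^p}{|F|^2}.
\end{equation}
Consider the disjoint horoballs that are the images of $\{\operatorname{Im}\zeta\geq10\}$ under $\mathrm{PSL}_2(\mathbb Z)$. Suppose that $x$ lies in one of them, say the one centered at $\infty$, and that $d(x,y)\leq1$. Then $T_x$ and $T_y$ both have $\infty$ as a vertex and, unless they coincide, the edges that separate them form a fan $F$.

Given $F$, such pairs $(x,y)$ exist only when $\eta=\operatorname{Im}x$ is at least a fixed multiple of $|F|$. For a given $x$, the possible points $y$ cover an area $\prec1/\eta$, and this area is $\asymp1/\eta$ when $\eta\geq20|F|$. The measure of these pairs is therefore $\asymp\int_{|F|}^\infty\eta^{-3}\,d\eta\asymp|F|^{-2}$. Thus the pairs with $x$ in a horoball contribute an amount comparable to the right hand side of \eqref{eqn:Fans}.

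The group acts cocompactly on the complement of the open horoballs. If $x$ is in this complement, $[x,y]$ crosses a bounded number of edges, and each edge is crossed for a set of such pairs of bounded measure. These pairs contribute $\prec\sum_e|\sigma(e)|^p$, which is accounted for by the fans with one edge.
\end{proof}

\section{The symplectic form}

We now take $p=2$. By right translation, the tangent space of $\T_2$ at any point is the Hilbert space of vector fields of Sobolev class $H^{3/2}$ on the circle, modulo M\"obius fields. Up to a constant factor, the Weil--Petersson K\"ahler form is the M\"obius invariant pairing
\begin{equation*}
\Omega(X,Y)=\int X'''\,Y\,d\zeta ;
\end{equation*}
see \cite{NV,TT}. Every continuous linear form on this Hilbert space is of the form $\Omega(X,\cdot)$.

For an edge $e$, label the vertices of the surrounding quadrilateral as in \eqref{eqn:Shear}. Let $D_e$ be the function equal to $1$ on the edges $ab$ and $cd$, to $-1$ on $bc$ and $da$, and to $0$ elsewhere. Up to sign, this is the diamond shear of \cite{SWW}.

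\begin{theorem}\label{thm:Sympl}
The functions $D_e$ span a dense subspace of $\mathcal H_2(\lambda)$. In the chart of Theorem~\ref{thm:Main}, the form $\Omega$ is constant. It is the unique continuous bilinear form on $\mathcal H_2(\lambda)$ such that $\Omega(\sigma,D_e)=2\sigma(e)$ for every $\sigma$ and every edge $e$.
\end{theorem}

\begin{proof}
Fix $h\in\T_2$, and now let $a$, $b$, $c$, $d$ be the vertices of the quadrilateral around $e$ in $h(\lambda)$, in a coordinate where they are finite. A unit infinitesimal shear along the geodesic from $\alpha$ to $\beta$ is given by the field $Y_{\alpha\beta}$ that is equal to $(\zeta-\alpha)(\beta-\zeta)/(\beta-\alpha)$ on the counterclockwise arc from $\alpha$ to $\beta$, and to $0$ elsewhere. Consider
\begin{equation*}
Y_e=Y_{ab}-Y_{bc}+Y_{cd}-Y_{da}.
\end{equation*}
Because the signs alternate, this field is of class $C^{1,1}$. It is therefore tangent to $\T_2$ at $h$, and it corresponds to $D_e$ in our chart.

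The third derivative of $Y_e$ is a combination of Dirac masses at the four vertices. Writing $[\alpha\beta]=(X(\beta)-X(\alpha))/(\beta-\alpha)$, we find
\begin{equation*}
\Omega(X,Y_e)=-\int X\,Y_e'''\,d\zeta=2\bigl([bc]+[da]-[ab]-[cd]\bigr).
\end{equation*}
By \eqref{eqn:Shear}, this is twice the variation of the shear along $e$ in the direction $X$. Thus $\Omega(\sigma,D_e)=2\sigma(e)$ at every point $h$.

In particular, only $\sigma=0$ is $\Omega$--orthogonal to all the $D_e$. By the Hahn--Banach theorem, their span is dense. The values $\Omega(\sigma,D_e)$ then determine $\Omega$, and they do not depend on $h$.
\end{proof}

\end{document}
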